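# Felder complexes for the $q$-Wakimoto realization of $U_q(\widehat{sl}(N|1))$ and $U_{q,p}(\widehat{sl}(N|1))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-sided complexes of $q$-Wakimoto modules for $U_q(\widehat{sl}(N|1))$ and $U_{q,p}(\widehat{sl}(N|1))$, $N\ge2$, at every positive integer level, and we compute their cohomology. Every irreducible integrable highest weight module of $U_q(\widehat{sl}(N|1))$ at these levels is obtained. A typical module is the cohomology itself, and an atypical module is the kernel of one further map. We show that this further step cannot be omitted in general. We also determine when a $q$-Wakimoto module of noncritical level is irreducible.

## 1 Introduction

A bosonization computes traces over Fock spaces, while solvable lattice models require traces over irreducible modules. A Felder complex connects the two. Such complexes were found by Bernard and Felder for $\widehat{sl}(2)$ [BF], by Feigin and Frenkel for integrable modules of affine Lie algebras [FF], and by Arakawa for admissible modules [Ara]. Fan and Yu treated $\widehat{osp}(1|2)$ [FY], and Konno treated $U_q(\widehat{sl}(2))$ [Kon].

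Kojima [K1] bosonized $U_q(\widehat{sl}(N|1))$ and $U_{q,p}(\widehat{sl}(N|1))$ at arbitrary level, and defined the $q$-Wakimoto module $\mathcal F(\lambda)$ by a $\xi$-$\eta$ system. He expected a Felder complex of these modules to produce the irreducible module $V(\lambda)$. Screening operators [K2] and an extension to $U_q(\widehat{sl}(M|N))$ [K3] followed. To our knowledge, the cohomology problem has remained open.

In this paper we solve it for integrable modules of positive level, for all $N\ge2$ and $0<|q|<1$.

* A typical integrable module is the only cohomology of a Felder complex. An atypical one has a resolution by the cohomologies of such complexes (Theorem 4.1).
* At every positive integer level, some integrable module has no Felder complex at all (Theorem 5.1). The expectation therefore needs this correction.
* At every noncritical complex level we decide when $\mathcal F(\lambda)$ is irreducible (Theorem 3.3).

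The terms of our complexes are explicit. We prove that the differentials exist, but we do not write them as screening integrals.

Viewing Wakimoto modules as limits of twisted Verma modules, and twisting a BGG resolution, are ideas of Feigin–Frenkel and Arkhipov [FF, Ark]. We compare lattices in codimension one in the manner of [AJS]. At $q=1$ the integrable modules were classified in [KW], and their atypical blocks were described in [GS]. Our counterexample uses a phenomenon found for $sl(1|2)$ in [CKL]. The main new steps are the identification of Kojima's bosonized module and the exactness at atypical weights.

Section 2 prepares twisted Verma modules, and Section 3 compares them with the bosonization. Section 4 constructs the Felder complex. Section 5 gives the counterexample.

## 2 Superalgebra $U_q(\widehat{sl}(N|1))$

In this section we fix notation and construct twisted Verma modules. We fix a value of $\log q$ and write $[a]=(q^a-q^{-a})/(q-q^{-1})$.

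### 2.1 Roots and chambers

Let $\varepsilon_1,\dots,\varepsilon_{N+1}$ be orthogonal, with $(\varepsilon_i,\varepsilon_i)=1$ for $i\le N$ and $(\varepsilon_{N+1},\varepsilon_{N+1})=-1$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\alpha_0=\delta-\varepsilon_1+\varepsilon_{N+1}$. They span the lattice $Q$, with positive cone $Q_+$ and height $\mathrm{ht}$.

By a root we mean a real root. The positive roots form two sets,
$$\Phi_+=\{\varepsilon_i-\varepsilon_j+m\delta\mid i<j,\ m\ge0\},\qquad \Phi_-=\{\varepsilon_j-\varepsilon_i+m\delta\mid i<j,\ m\ge1\}.$$
The monoids $\Gamma_\pm$ that they generate satisfy $\Gamma_+\cap\Gamma_-=\{0\}$. Roots involving $\varepsilon_{N+1}$ are odd and isotropic. The others are even, and their reflections generate the affine Weyl group $W$ of $\widehat{sl}(N)$.

The hyperplanes $u(\beta)=0$ cut $\{u\in\mathrm{Hom}(Q,\mathbf R)\mid u(\delta)=1\}$ into alcoves of type $A_N^{(1)}$, which we call *chambers*. A chamber $C$ has a base $\Pi_C$ and a cone $Q_+(C)$. The standard chamber is $C^0$.

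Let $C'$ be adjacent to $C$ across $\beta\in\Pi_C$. Its base arises by replacing $\beta$ with $-\beta$ and each neighbour $\gamma$ of $\beta$ with $\gamma+\beta$. Hence
$$\gamma+m\beta\notin-Q_+(C')\qquad(\gamma\in\Pi_C\setminus\{\beta\},\ m\in\mathbf Z).\tag{2.1}$$
Starting from the Weyl vector $\rho=\rho_{C^0}$, put $\rho_{C'}=\rho_C-\beta$ for even $\beta$ and $\rho_{C'}=\rho_C+\beta$ for odd $\beta$. Then $2(\rho_C,\gamma)=(\gamma,\gamma)$ on $\Pi_C$, and $(\rho_C,\delta)=N-1$. With products over the $C$-positive roots, set
$$P_C=\prod_{\beta\ \rm odd}(1+e^{-\beta})\prod_{\beta\ \rm even}(1-e^{-\beta})^{-1}\prod_{n\ge1}(1-e^{-n\delta})^{-N}.$$

### 2.2 Chevalley generators

For now let $\Bbbk\supset\mathbf C$ be a field, with $q\in\Bbbk^\times$ not a root of unity. Let $\widetilde U_C$ be generated by the group algebra $\{t_\nu\}_{\nu\in Q}$ and by $e_\beta,f_\beta$ $(\beta\in\Pi_C)$ of degrees $\pm\beta$. Conjugation by $t_\nu$ multiplies an element of degree $\mu$ by $q^{(\nu,\mu)}$, and the supercommutators are
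$$[e_\beta,f_\gamma]=\delta_{\beta,\gamma}\frac{t_\beta-t_{-\beta}}{q-q^{-1}}.$$
Let $U_C$ be the quotient by the radicals of the Drinfeld pairing. It has triangular decompositions $U_C=U_C^-\otimes U_C^{\ge0}=U_C^{\ge0}\otimes U_C^-$. Put $U=U_{C^0}$.

The algebra $U_C^-$ is the Nichols algebra of the bicharacter $(-1)^{|\mu||\nu|}q^{(\mu,\nu)}$. After adjoining the parity operator, Heckenberger's Lusztig isomorphisms [H, §§4–6] apply and give the following.

**Proposition 2.1** [H]. *For $C'$ adjacent to $C$ across $\beta$, there is a graded isomorphism $U_{C'}\cong U_C$ fixing the $t_\nu$. Write $e=e_\beta$, $f=f_\beta$, and let $e',f'$ be the generators for $-\beta\in\Pi_{C'}$.*

(a) *Up to nonzero scalars and factors $t_{\pm\beta}$, we have $e'=f$ and $f'=e$.*

(b) *The algebra $Y=U^-_C\cap U^-_{C'}$ satisfies*
$$U_C^-=Y\otimes\Bbbk[f]=\Bbbk[f]\otimes Y,\qquad U_{C'}^-=Y\otimes\Bbbk[f']=\Bbbk[f']\otimes Y.$$
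*For odd $\beta$ we have $f^2=0$. For even $\beta$, $\Bbbk[f]$ is a polynomial ring, and the $q$-commutator with $f$ preserves $Y$ and is locally nilpotent on it.*

(c) *Let $C_0,\dots,C_l$ be a minimal gallery, and let $F_m$ be the element $f$ of the step $C_{m-1}\to C_m$. Then $F_m\in U^-_{C_j}$ for $j<m$, and $F_m\in U^{\ge0}_{C_j}$ for $j\ge m$.*

All modules and maps are graded by weights, and $t_\nu$ acts in weight $\mu$ by $q^{(\mu,\nu)}$. Over general scalars, a weight is a character $\nu\mapsto q^{(\mu,\nu)}$ together with a formal shift in $Q$.

A nonzero weight vector is *$C$-singular* if all $e_\beta$ kill it. Equivalently, it is killed by every homogeneous element of degree outside $-Q_+(C)$. Dually, a nonzero functional on a weight space is *$C$-cosingular* if it kills the images of all homogeneous elements of degree outside $Q_+(C)$. These notions do not depend on the identification $U\cong U_C$.

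Let $\Delta_C(x)$ and $L_C(x)$ be the Verma module and the simple module with $C$-highest weight $x-\rho_C$. We call $x$ the *label*. Thus $V(\lambda)=L_{C^0}(\lambda+\rho)$. The quantum Casimir operator, formed from dual bases of the pairing as in [L, §6.1], gives
$$[\Delta_C(x):L_C(x-\eta)]\ne0\ \Longrightarrow\ q^{2(x,\eta)}=q^{(\eta,\eta)}.\tag{2.2}$$

**Lemma 2.2.** $\operatorname{ch}U_C^-=P_C$.

*Proof.* By Proposition 2.1(b), crossing a wall changes $P_C$ and $\operatorname{ch}U_C^-$ by the same rank one factor. So $g=P_C/\operatorname{ch}U_C^-$ is independent of $C$. It is therefore supported in $-\bigcap_CQ_+(C)=-\mathbf Z_{\ge0}\delta$.

Expand the trivial character in Verma characters. By (2.2) and $(\rho_C,\delta)\neq0$, the series $1/\operatorname{ch}U_C^-=g/P_C$ has no term $e^{-n\delta}$ with $n>0$. The classical Casimir operator gives the same statement for $1/P_C$. Looking at the first nonconstant term of $g$, we get $g=1$. ∎

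Let $\mathbf A=\mathbf C[q^{\pm1},(q^n-1)^{-1}\ (n\ge1)]$, with $q$ an indeterminate. The Chevalley generators generate an $\mathbf A$-form of $U$ whose two halves have free weight spaces of finite rank. By Lemma 2.2, it specializes to $U$ at every non-root of unity. The Lusztig isomorphisms are given by $q$-commutators with coefficients in $\mathbf A$, and the decompositions in (b) can be checked on fibres. Hence Proposition 2.1 holds over $\mathbf A$, and we may extend scalars to any commutative $\mathbf A$-algebra $\Bbbk$.

### 2.3 Twisted Verma modules

For a step $C\to C'$ across $\beta$, define
$$TX=X\quad(\beta\text{ odd}),\qquad TX=\operatorname{Coker}(X\to X[f^{-1}])\quad(\beta\text{ even}).$$
In the even case the powers of $f$ form an Ore set, by (b) and the defining relations. If $v$ has weight $\mu$ and $ev=0$, then in that case
$$ef^nv=[n][(\mu,\beta)-n+1]f^{n-1}v\qquad(n\in\mathbf Z).\tag{2.3}$$
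The functor $T$ commutes with extension of scalars. For a minimal gallery $C_0,\dots,C_l$, put $X_0=\Delta_{C_0}(x)$ and $X_j=TX_{j-1}$.

**Lemma 2.3.** *$X_{j-1}$ is projective over $\Bbbk[F_j]$. The weight spaces of $X_j$ are finitely generated and projective over $\Bbbk$, and $\operatorname{ch}X_j=\operatorname{ch}\Delta_{C_j}(x)$.*

*Proof.* Write $U_j=U_{C_j}$ and $Y_j=U^-_{j-1}\cap U^-_j$. Define $B_j=U_j^-\cap U_l^{\ge0}$ over $\mathbf A$, and extend scalars.

Iterating (b) gives $U_j^-\subset U_l^-\Bbbk[F_l]\cdots\Bbbk[F_{j+1}]$. By (c) and the triangular decomposition of $U_l$, we get $B_j=\Bbbk[F_l]\cdots\Bbbk[F_{j+1}]$. The same argument works with the order reversed. Consequently
$$B_j=Y_j\cap U_l^{\ge0},\qquad B_{j-1}=B_j\otimes\Bbbk[F_j]=\Bbbk[F_j]\otimes B_j .$$

If $U_j^-$ is projective over $B_j$, so is its summand $Y_j$. Then $U_{j-1}^-=B_{j-1}\otimes_{B_j}Y_j$ is projective over $B_{j-1}$. Descending from $B_l=\Bbbk$, we find that $X_0$ is projective over $B_0$.

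At an even step, the $q$-commutator with $F_j$ preserves $B_j$. Hence $B_{j-1}[F_j^{-1}]/B_{j-1}=\bigoplus_{n>0}B_jF_j^{-n}$ is free over $B_j$. At an odd step, $B_{j-1}$ is itself free over $B_j$. By induction $X_j$ is projective over $B_j$ for all $j$, which gives the first claim.

At an even step, $X_j$ is filtered by the shifts of $X_{j-1}/F_jX_{j-1}$ by $\beta,2\beta,\dots$. At an odd step, $e^{-\rho_C}P_C=e^{-\rho_{C'}}P_{C'}$. The other claims follow. ∎

When $C_0=D$ and $C_l=C^0$, we write $M^D(x)=X_l$. Any minimal gallery may be used.

Now let $\Bbbk$ be a field, and let $X$ have the character of $\Delta_C(x)$. Let $\mathrm{Sing}\,X$ be the set of $\eta$ such that there is a $C$-singular vector in weight $x-\rho_C-\eta$. Define $\mathrm{Cos}\,X$ in the same way with cosingular functionals. Call $\eta\in Q$ *integral* if $q^{2(x,\eta)}\in q^{2\mathbf Z}$.

**Lemma 2.4.** *Let $X=X_{j-1}$, and let the next step $C\to C'$ cross $\beta$.*

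(a) $\mathrm{Cos}\,TX\subset\mathrm{Cos}\,X-\mathbf Z_{\ge0}\beta$.

(b) *If the integral elements form a group of rank at most one, then $\mathrm{Sing}\,TX\subset\mathrm{Sing}\,X$.*

(c) *$T\Delta_C(x)\cong\Delta_{C'}(x)$ if $\beta$ is odd and $q^{2(x,\beta)}\ne1$, or if $\beta$ is even and $q^{2(x,\beta)}\notin\{q^{-2},q^{-4},\dots\}$.*

*Proof.* Below, $\gamma$ runs over $\Pi_C\setminus\{\beta\}$.

(a) Let $\varphi$ be cosingular on $TX$. For even $\beta$, take the least $n\ge1$ with $\varphi(f^{-n}X)\ne0$. Then $\varphi\circ f^{-n}$ kills $fX$. It also kills $f_\gamma X$, by (2.1) and the Ore relation $f^{-n}f_\gamma=rf^{-m}$, where $r$ has degree in $-\gamma+\mathbf Z\beta$. This cosingular functional increases $\eta$ by $(n-1)\beta$.

For odd $\beta$, the functional $\varphi\circ f$ is $C$-cosingular if it is nonzero. Otherwise $\varphi$ is $C$-cosingular. These increase $\eta$ by $0$ and $\beta$ respectively.

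(b) Suppose $\beta$ is integral. By (2.2), $\mathrm{Sing}\,TX\subset\mathbf Z\beta$. Let $v_0$ be the top vector of $X$. The corresponding weight spaces are spanned by the $f^{-n}v_0$ in the even case, and by $v_0,fv_0$ in the odd case. Among these, only the top vector of $TX$ is killed by $f$. So $\mathrm{Sing}\,TX=\{0\}$.

Suppose $\beta$ is not integral, and let $v'\in TX$ be singular, so that $fv'=0$. For odd $\beta$, the vector $ev'$ is nonzero because $fev'\neq0$, and it is $C$-singular by (2.1).

For even $\beta$, $X$ is a direct sum of simple $U_q(sl_2)$ Verma modules. So $v'=f^{-1}v$ with $ev=0$. By (2.3), $e^mv'$ is a nonzero multiple of $f^{-m-1}v$. By (2.1), $e_\gamma e^mv'=0$. Thus $e_\gamma v\in\bigcap_mf^mX=0$, and $v$ is singular. In both cases $\eta$ is unchanged.

(c) The top vector $fv_0$ or $f^{-1}v_0$ generates $T\Delta_C(x)$, by $efv_0=[(x,\beta)]v_0$ or by (2.3). The characters agree by Lemma 2.3. ∎

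## 3 Bosonization

In this section we identify the $q$-Wakimoto module. The level $k=(\lambda,\delta)$ is assumed *noncritical*, meaning $q^{2m(k+N-1)}\ne1$ for all $m\ge1$.

### 3.1 $q$-Wakimoto realization

Let $\mathcal F(\lambda)=\bigcap_{i<j\le N}\operatorname{Ker}\eta_0^{i,j}$ be the module $\mathcal F(p_a)$ of [K1, Theorem 3.1 and Proposition 4.2], with $p_a^i=(\lambda,\alpha_i)$ and with vacuum of weight $\lambda$. It is a $U_q(\widehat{sl}(N|1))$-module of level $k$.

This superalgebra is generated by its Cartan part and by Chevalley generators satisfying the relations of $\widetilde U_{C^0}$. The Chevalley generators are $q$-commutators of Drinfeld generators, up to Cartan factors ([Y, Theorem 8.5.1], [K2, §2]).

Rescale the bosons $b_m^{i,j},c_m^{i,j}$ by $m/[m]$, and $a_m^i$ by $q^{-(k+N-1)|m|/2}$. Then $\eta^{i,j}(z)$ is independent of $q$. The usual bosonization of the $\beta\gamma$ system [FMS] gives $\mathcal F(\lambda)=\mathcal H\otimes\mathcal G$. Here $\mathcal H$ is the Fock space of the $a^i_m$, and $\mathcal G$ is the vacuum module of the bosonic and fermionic ghost pairs
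$$\beta^{i,j}=-:\!\partial c^{i,j}e^{-(b+c)^{i,j}}\!:,\quad\gamma^{i,j}=\,:\!e^{(b+c)^{i,j}}\!:\quad(j\le N),$$
$$\beta^{i,N+1}=\,:\!e^{b^{i,N+1}}\!:,\quad\gamma^{i,N+1}=\,:\!e^{-b^{i,N+1}}\!:.$$
The space $\mathcal G$ is freely generated by the $\beta^{i,j}_{-m}$ $(m\ge1)$, whose degrees form $-\Phi_-$, and the $\gamma^{i,j}_{-m}$ $(m\ge0)$, whose degrees form $-\Phi_+$. Hence $\operatorname{ch}\mathcal F(\lambda)=e^\lambda P_{C^0}$.

We use three features of the formulas in [K1, §3].

1. The matrix entries of $x^\pm_{i,m}$, and of $h_{i,m}$ for $m\neq0$, lie in $\mathbf A[q^{\pm k/2},q^{\pm p_a^1},\dots,q^{\pm p_a^N}]$.
2. For $m\ne0$, $h_{i,m}$ is the sum of $a^i_m$ and an operator on $\mathcal G$.
3. The current $x_i^+(z)$ acts on $\mathcal G$ alone and depends only on $q$. It is regular at $q=1$, with value $\sum_{l\le i}\gamma^{l,i}(z)\beta^{l,i+1}(z)$, where $\gamma^{i,i}=1$.

Let $R$ be the Laurent polynomial ring in (1), with all $q^{2m(k+N-1)}-1$ inverted. It is a unique factorization domain. The modules $\mathcal F(\lambda)$ are the fibres of one module $\mathcal F_R$.

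Over the fraction field of $R$, and over the residue field at a prime $(q-q_0)$, the Verma module is simple by (2.2). The corresponding fibre of $\mathcal F_R$ has this module as a subquotient and has the same character. So the two are isomorphic. In particular, the action on $\mathcal F_R$ factors through $U$.

**Lemma 3.1.** *The fibre of $\mathcal F_R$ at a prime of height one satisfies $\mathrm{Sing}\subset\Gamma_-$ and $\mathrm{Cos}\subset\Gamma_+$.*

*Proof.* The fibres at the primes $(q-q_0)$ are simple, so we may assume that the residue field contains $\mathbf C(q)$. Put
$$J^{i,j}_m=[\cdots[x^+_{i,m},x^+_{i+1,0}],\dots,x^+_{j-1,0}].$$
By degree, a singular vector is killed by $J^{i,j}_m$ $(m\ge0)$ and $h_{i,m}$ $(m>0)$. A cosingular functional kills the images of $J^{i,j}_m$ and $h_{i,m}$ for $m<0$.

The oscillators $a_m^i$ are nondegenerate. Indeed the level is noncritical, and
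$$\det\big([m(\alpha_i,\alpha_j)]\big)_{1\le i,j\le N}=-[m]^{N-1}[(N-1)m]\ne0.$$
By (2), the component of lowest $\mathcal H$-degree of a singular vector is killed by all $a_m^i$ with $m>0$. It therefore lies in $1\otimes\mathcal G$. By (2) and induction on the $\mathcal H$-degree, a cosingular functional is nonzero on $1\otimes\mathcal G$. So it suffices to consider the operators $J^{i,j}_m$ on $\mathcal G$.

At $q=1$, property (3) gives
$$\pm J^{i,j}(z)=\beta^{i,j}(z)+\sum_{l<i}\gamma^{l,i}(z)\beta^{l,j}(z).$$
Grade $\mathcal G$ by the number of $\gamma$'s minus the number of $\beta$'s. The first term has degree $-1$ and the others have degree $0$. Take extreme components for this grading. The joint kernel of the $J_m^{i,j}$ $(m\ge0)$ can then occur only in weights of monomials in the $\beta$'s, that is, in $-\Gamma_-$. The joint cokernel of the $J_m^{i,j}$ $(m<0)$ can occur only in $-\Gamma_+$.

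Injectivity and surjectivity on finite-dimensional weight spaces pass from $q=1$ to $\mathbf C(q)$. ∎

### 3.2 Comparison with twisted Verma modules

Call a chamber *$d$-deep* if every root $\varepsilon_i-\varepsilon_j+m\delta\in\Phi_+$ with $m\le d$ is negative on it. Such chambers exist for every $d\geq1$. The roots of $\Phi_-$ are positive on them.

**Theorem 3.2.** *Let $D$ be $d$-deep. There is an isomorphism between $\mathcal F(\lambda)$ and $M^D(\lambda+\rho)$ in the weights $\lambda-\eta$ with $\mathrm{ht}\,\eta\le d$, commuting with the Chevalley generators in this range. Moreover*
$$\mathrm{Sing}\,\mathcal F(\lambda)\subset\Gamma_-,\qquad\mathrm{Cos}\,\mathcal F(\lambda)\subset\Gamma_+,\qquad\operatorname{End}\mathcal F(\lambda)=\mathbf C.$$

*Proof.* Both $\mathcal F_R$ and $M^D_R$ are lattices in the simple Verma module over $\operatorname{Frac}R$. Normalize them to have the same top weight space. Their weight spaces are projective, so it suffices to prove equality after localizing at each prime $(\pi)$ of height one.

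In the residue field at $(\pi)$, the integral elements have rank at most one, since two independent ones would impose a condition of codimension two. By Lemma 2.4, the fibre of $M^D_R$ satisfies
$$\mathrm{Cos}\subset\Gamma_+,\qquad\mathrm{Sing}\subset Q_+(D).$$
Elements of $\Gamma_+$ of height at most $d$ lie in $-Q_+(D)$. Together with Lemma 3.1, this shows that no $\eta\ne0$ of height at most $d$ is cosingular for one fibre and singular for the other.

Let $X,X'$ be the two localized lattices, in either order. Take the least $n\ge0$ with $\pi^nX\subset X'$ in our range of weights, and suppose $n>0$. Choose $\eta$ of least height such that
$$\pi^n:(X/\pi X)_{\lambda-\eta}\longrightarrow(X'/\pi X')_{\lambda-\eta}$$
is nonzero. Then $\eta\ne0$. This map kills the images of the $f_{\alpha_i}$, and its image is killed by the $e_{\alpha_i}$. That is a contradiction. So $n=0$ and the lattices agree. Specialization gives the first claim.

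Lemma 2.4(a) holds in every fibre. Letting $d$ grow, we get $\mathrm{Cos}\,\mathcal F(\lambda)\subset\Gamma_+$.

Let $\vee$ denote the graded dual for the anti-automorphism exchanging $e_{\alpha_i}$ and $f_{\alpha_i}$. It exchanges $\mathrm{Sing}$ and $\mathrm{Cos}$. The argument above, applied to $\mathcal F_R^\vee$ with $\Phi_+$ and $\Phi_-$ exchanged, gives $\mathrm{Sing}\,\mathcal F(\lambda)\subset\Gamma_-$.

Finally, a nonzero endomorphism killing the vacuum would give, in its first nonzero weight, a nonzero element of $\Gamma_+\cap\Gamma_-$. ∎

### 3.3 Irreducibility

The criterion has the form of the Kac–Kazhdan condition [KK].

**Theorem 3.3.** *At noncritical level, $\mathcal F(\lambda)$ is reducible if and only if $q^{2(\lambda+\rho,\beta)}=q^{n(\beta,\beta)}$ for some $\beta\in\Phi_+\cup\Phi_-$ and some integer $n\ge1$.*

*Proof.* Put $x=\lambda+\rho$. By characters, $\mathcal F(\lambda)$ is simple exactly when $\Delta_{C^0}(x)$ is. The reducible locus is the union of the zero sets of the Shapovalov determinants. Both conditions therefore define unions of hypersurfaces in $\operatorname{Spec}R$, and we may work at a prime of height one.

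Let $0\ne\eta\in\mathrm{Sing}\,\Delta_{C^0}(x)$. By (2.2), $\eta$ is integral and $\eta\notin\mathbf Z\delta$. Choose $D$ with $\eta\notin Q_+(D)$. If no root separating $D$ from $C^0$ were integral, Lemma 2.4(b),(c) would give $\eta\in Q_+(D)$. Hence $\eta=n\beta$ for an integral positive root $\beta$. Since $q^{2(x,\beta)}\in q^{2\mathbf Z}$, equation (2.2) gives the stated condition.

Conversely, assume the condition and choose $D$ with $\beta\in\Pi_D$. Then $\Delta_D(x)$ has the singular vector $f^nv_0$ if $\beta$ is even, or $fv_0$ if $\beta$ is odd. A minimal gallery from $D$ to $C^0$ does not cross $\beta$, so it crosses only nonintegral roots. At such an even step, $f$ is injective on all subquotients. So each $T$ preserves proper nonzero submodules. By Lemma 2.4(c), $\Delta_{C^0}(x)$ is reducible. ∎

## 4 Felder Complex

In this section the level $k$ is a positive integer. It is then noncritical.

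### 4.1 Main theorem

A module is *integrable* if its weights pair integrally with the even roots and its character is $W$-invariant. For $V(\mu)$ this is integrability along $\widehat{sl}(N)$, as in [KW].

A weight $x$ is *dominant* if $(x,\gamma)\in\mathbf Z_{>0}$ for all positive even roots $\gamma$. The *charge* $c(\eta)$ of $\eta\in Q$ is the coefficient of $-\varepsilon_{N+1}$ in $\eta$. A root $\beta$ of charge $1$ is *atypical* for $x$ if $q^{2(x,\beta)}=1$. We call $x$ *typical* if it has no such root. A dominant $x$ has at most one atypical root, because two of them would differ by an even root or a multiple of $\delta$.

Put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and
$$\ell^{\infty/2}(w)=\#\{\gamma\in\Phi_+\text{ even}\mid w^{-1}\gamma<0\}-\#\{\gamma\in\Phi_-\text{ even}\mid w^{-1}\gamma<0\}.$$

Suppose $\lambda+\rho$ is dominant with atypical root $\beta$. Take the least $j\ge1$ such that $\lambda+\rho-j\beta$ is orthogonal to no even root. Define $\sigma\lambda$ by requiring $\sigma\lambda+\rho$ to be the dominant element of $W(\lambda+\rho-j\beta)$.

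**Theorem 4.1.** *Let $\lambda$ have level $k\ge1$, with $\lambda+\rho$ dominant.*

(1) *There is a complex of $U_q(\widehat{sl}(N|1))$-modules*
$$\cdots\to\mathcal C^{-1}(\lambda)\to\mathcal C^0(\lambda)\to\mathcal C^1(\lambda)\to\cdots,\qquad\mathcal C^n(\lambda)=\bigoplus_{\ell^{\infty/2}(w)=n}\mathcal F(w\cdot\lambda),$$
*whose cohomology vanishes outside degree $0$. Write $K(\lambda)$ for its cohomology in degree $0$.*

(2) *If $\lambda+\rho$ is typical, then $K(\lambda)=V(\lambda)$, and we put $S(\lambda)=V(\lambda)$. Otherwise $K(\lambda)$ has a simple socle $S(\lambda)$, and there is a nonsplit exact sequence*
$$0\to S(\lambda)\to K(\lambda)\to S(\sigma\lambda)\to0.$$

(3) *Every integrable $V(\mu)$ of level $k$ equals $S(\lambda)$ for exactly one such $\lambda$. If $\mu+\rho$ is typical, then $\lambda=\mu$. Otherwise there is an exact sequence*
$$0\to V(\mu)\to K(\lambda)\to K(\sigma\lambda)\to K(\sigma^2\lambda)\to\cdots.$$

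The weight $\lambda$ in (3) is computed from $\mu$ by the recursion in Lemma 4.2.

### 4.2 Odd reflections

An *even chamber* $E$ is a component of the complement of the even hyperplanes. It is the product of an alcove of $\widehat{sl}(N)$ with a line. The odd hyperplanes cut it into chambers $E_n$, $n\in\mathbf Z$.

Number these so that the root $\beta_n\in\Pi_{E_n}$ separating $E_n$ from $E_{n+1}$ has charge $1$. Every root of charge $1$ is exactly one $\beta_n$, and $\beta_{n+N}=\beta_n+\delta$. The simple even roots of $E$ are $\gamma_n=\beta_n-\beta_{n-1}$, with $n$ taken modulo $N$, and
$$\Pi_{E_n}=\{-\beta_{n-1},\beta_n\}\cup\{\gamma_m\mid m\not\equiv n\}.\tag{4.1}$$
Call $x$ *$E$-dominant* if all $(x,\gamma_m)$ are positive integers.

The character of $\Delta_{E_n}(y)$ is independent of $n$. For a subquotient of such a module and an even $\gamma\in\Pi_{E_n}$, the character is $s_\gamma$-invariant exactly when $f_\gamma$ is locally nilpotent. In particular, integrability passes to subquotients.

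**Lemma 4.2.** *Let $L=L_{E_0}(y_0)$ be integrable of level $k\geq1$. Then $L=L_{E_n}(y_n)$ for all $n$, where*
$$y_{n+1}=\begin{cases}y_n+\beta_n&\text{if $\beta_n$ is atypical for $y_n$},\\ y_n&\text{otherwise.}\end{cases}$$
*Call $n$ a jump in the first case. All $(y_n,\gamma_m)$ are nonnegative integers. If $n-1$ and $n$ are both jumps, then $(y_n,\gamma_n)=0$. Otherwise $y_n$ is $E$-dominant. The jumps form an interval with at most $N$ elements.*

*Proof.* At a jump, $f_{\beta_n}$ kills the highest vector, which therefore remains singular for $E_{n+1}$. At other steps use Lemma 2.4(c). This gives the recursion.

Integrability gives $(y_n,\gamma_m)>0$ for $m\not\equiv n$. If $y_n$ equals $y_{n-1}$ or $y_{n+1}$, it also gives $(y_n,\gamma_n)>0$. Otherwise $\beta_{n-1}$ and $\beta_n$ are both atypical for $y_n$, so $(y_n,\gamma_n)=0$.

If $n$ is a jump and $n+1$ is not, then $y_{n+1}$ is $E$-dominant with unique atypical root $\beta_n$. So no later jump occurs, and the jumps form an interval. The highest weight is constant along this interval. If the interval contained $n$ and $n+N$, then $\beta_{n+N}-\beta_n=\delta$ would give $q^{2k}=1$, which is false. ∎

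Let $x$ be $E$-dominant, with $(x,\delta)=k+N-1$. For $y\in Wx$, Lemma 2.4(c) shows that $\Delta_{E_n}(y)$ is independent of $n\gg0$. Call this module $\Delta_E(y)$.

The next lemma gives exactness at atypical weights. The Casimir condition alone is not enough there, because the form is indefinite. We first move to a chamber where the difference of labels has charge zero.

**Lemma 4.3.** *If $\Delta_E(wx)$ has an integrable simple subquotient $L$, then $w=1$, and $L=L_{E_n}(x)$ for some $n$.*

*Proof.* Let $y_n$ be the labels of $L$, and put
$$\eta_n=x-y_n=(x-wx)+(wx-y_n).$$
Both summands lie in $Q_+(E_n)$.

A fixed element of positive charge is negative on $E_n$ for $n\gg0$. One of negative charge is negative on $E_n$ for $n\ll0$. Since $\eta_n$ is eventually constant in both directions, $c(\eta_n)\le0$ for $n\gg0$ and $c(\eta_n)\ge0$ for $n\ll0$. The charge changes by at most one at each step. So $c(\eta_n)=0$ for some $n$.

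By (4.1), this $\eta_n$ is a nonnegative integer combination of the $\gamma_m$. By Lemma 4.2, the integer
$$2(x,\eta_n)-(\eta_n,\eta_n)=(x+y_n,\eta_n)$$
is positive unless $\eta_n=0$. It vanishes by (2.2), because $(wx,wx)=(x,x)$. Thus $y_n=x=wx$. ∎

### 4.3 One-sided resolution

We follow the pattern of the classical construction (see [Ku, Chapter 9]). Length $\ell$ and Bruhat order refer to the simple reflections of $E$.

**Proposition 4.4.** *There is an exact sequence*
$$\cdots\to\bigoplus_{\ell(w)=2}\Delta_E(wx)\to\bigoplus_{\ell(w)=1}\Delta_E(wx)\to\Delta_E(x)\to K_E(x)\to0,$$
*where $K_E(x)$ is the largest integrable quotient of $\Delta_E(x)$. Its composition factors are the distinct modules among the $L_{E_n}(x)$, each occurring once. Up to isomorphism, $K_E(x)$ depends only on the orbit $Wx$.*

*Proof.* Given finitely many terms and a simple reflection $s=s_\gamma$, we can choose $n\gg0$ such that all these terms are Verma modules for $E_n$ and $\gamma\in\Pi_{E_n}$. We then write $e=e_\gamma$ and $f=f_\gamma$.

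*Embeddings.* If $sw>w$ and $m=(wx,\gamma)$, then $f^m$ applied to the highest vector defines a map $\Delta_E(swx)\to\Delta_E(wx)$. It is injective by Proposition 2.1(b), and its cokernel is $f$-torsion. So every $\Delta_E(wx)$ embeds in $\Delta_E(x)$.

The embedding is unique up to a scalar. Indeed, let $v\in\Delta_E(x)$ be singular with label $swx$. By (2.3), $f^{-m}v\in\Delta_E(x)[f^{-1}]$ is singular with label $wx$. By Lemma 2.4(c), $e$ is injective on $T\Delta_E(x)$, so $f^{-m}v\in\Delta_E(x)$. Uniqueness follows by induction on length. Let $M_w\subset\Delta_E(x)$ be the image.

Next, $w'\le w$ implies $M_w\subset M_{w'}$. We use induction on $\ell(w)$, and choose $s$ with $sw<w$. If $sw'>w'$, then $w'\le sw$, and we are done. Otherwise $M_{sw}\subset M_{sw'}$. The generator of $M_{sw}$ is then $f$-nilpotent modulo $M_{w'}$. By $sl_2$ theory, $f^{(swx,\gamma)}$ maps it into $M_{w'}$, which is the claim.

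*Exactness.* The inclusions, with the usual BGG signs, define a complex $B$ with $B_i=\bigoplus_{\ell(w)=i}M_w$. Fix $s$ and one chamber $E_n$ in which $\gamma$ is simple. For $sw>w$, the character of $M_w/M_{sw}$ is $s$-invariant. So this quotient is $f$-torsion for the fixed chamber too.

Filter $B[f^{-1}]$ by $\min(\ell(w),\ell(sw))$. By the lifting property of the Bruhat order, the graded pieces are sums of the isomorphisms $M_{sw}[f^{-1}]\to M_w[f^{-1}]$. So $B[f^{-1}]$ is acyclic, and the homology of $B$ is $f$-torsion. This holds for every $s$, so the homology is integrable. Lemma 4.3 now gives $H_i(B)=0$ for $i>0$.

Every integrable quotient of $\Delta_E(x)$ kills the $M_s$, so $H_0(B)=K_E(x)$. By Lemma 4.3, its composition factors are among the $L_{E_n}(x)$. Each occurs once, since the $E_n$-highest weight $x-\rho_{E_n}$ has multiplicity one in $\Delta_E(x)$ and occurs in no $M_s$.

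*Independence of $E$.* Let $E'$ be the even chamber across $\gamma$. Choose adjacent chambers $E_n$ and $E'_{n'}$ with $n,n'\gg0$. Let $v_0$ be the $E_n$-highest vector of $K_E(x)$. Then $f^{(x,\gamma)-1}v_0$ generates $K_E(x)$, and it is $E'_{n'}$-singular with label $sx$. So $K_E(x)$ is a quotient of $K_{E'}(sx)$. By symmetry the two are isomorphic. ∎

### 4.4 Proof of Theorem 4.1

Put $x=\lambda+\rho$, and let $K$ be the module of Proposition 4.4 for the orbit $Wx$.

**Part (1).** Fix $d$ and a $d$-deep chamber $D=E_0$. Choose a minimal gallery from $D$ to $C^0$.

The chambers $E_n$, $n\ge0$, are also $d$-deep. The roots $\beta_0,\beta_1,\dots$ have charge $1$ and are positive on $D$, so they are positive on $C^0$. Therefore the gallery stays minimal when $E_n,\dots,E_0$ is placed in front of it. These added steps are odd and do not change modules.

Apply the functors $T$ of the gallery to the resolution $B$ of $K$ in the even chamber $E$. Each summand is a Verma module for some $E_n$. By Lemma 2.3, the terms are $f$-torsion-free before each even step. So we have an exact sequence of complexes
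$$0\to B\to B[f^{-1}]\to TB\to0.$$
The module $K$ is integrable. By Proposition 4.4, its weights are bounded above for every chamber. Hence $K$ is $f$-torsion, and the middle complex is acyclic. Each even step thus preserves the homology $K$ and raises its degree by one.

Let $r$ be the number of even steps. Regrade the final complex cohomologically, with $K$ in degree $0$. It has one summand $M^{E_n}(y)$ for each $y=wx$, with $n$ depending on $y$. This summand has degree
$$r-\#\{\gamma\text{ even and positive on }E\mid(y,\gamma)<0\}.$$
Now $r$ counts the positive even roots that are negative on $E$. So this degree is a signed count of the positive even roots with $(y,\gamma)<0$. The sign is $+$ if $\gamma$ is negative on $E$, and $-$ otherwise.

Suppose $\mathrm{ht}(x-y)\le d$. Each root counted has height at most $d$, because $x-s_\gamma y\in Q_+$. It is therefore negative on $E$ exactly when it lies in $\Phi_+$. The degree is then $\ell^{\infty/2}(w)$. By Theorem 3.2, we obtain the required complex, with cohomology $K$, in all weights $\lambda-\eta$ with $\mathrm{ht}\,\eta\le d$.

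It remains to remove the bound $d$. Each weight space of $\bigoplus_n\mathcal C^n(\lambda)$ is finite-dimensional. Take as unknowns the matrix entries of a differential $\partial$ and of a graded linear map $\phi:\mathcal C^0(\lambda)\to K$. In each weight, impose the following conditions.

* $\partial^2=0$, and $\partial$ commutes with the Chevalley generators.
* The complex is exact outside degree $0$, and $\phi$ induces a bijection $H^0\to K$.
* $\phi$ commutes with the Chevalley generators on $\operatorname{Ker}\partial$.

These are countably many constructible conditions, each in finitely many unknowns. We have shown that any finite number of them can be satisfied. An uncountable algebraically closed field is $\aleph_1$-saturated, so all of them can be satisfied over $\mathbf C$. This proves (1), with $K(\lambda)=K$.

**Part (2).** Now let $E$ be the standard even chamber, with $E_0=C^0$. Put $S(\lambda)=L_{E_n}(x)$ for $n\ll0$. If $x$ is typical, all the $L_{E_n}(x)$ coincide, and $K=V(\lambda)$.

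Suppose $x$ has the atypical root $\beta=\beta_n$. By Proposition 4.4, $K$ has exactly two factors, $S(\lambda)$ and $L=L_{E_{n+1}}(x)$. As a quotient of a Verma module, $K$ has the simple head $L$. So the extension is nonsplit.

The labels of $L$ satisfy $y_{n+1}=x$ and $y_n=x-\beta$. The reflection in $\gamma_m$ sends $\beta_m$ to $\beta_{m-1}$, and it fixes $y_m$ when $m$ and $m-1$ are both jumps. So, while the jumps continue downward, the pair $(y_{n+1-j},\beta_{n+1-j})$ is $W$-conjugate to $(x-j\beta,\beta)$. By Lemma 4.2, the jumps stop at the first label orthogonal to no even root, and that label is dominant. It is $\sigma\lambda+\rho$. Hence $L=S(\sigma\lambda)$.

**Part (3).** Apply Lemma 4.2 with $y_0=\mu+\rho$. Then $V(\mu)=S(\lambda)$ holds exactly when $\lambda+\rho=y_n$ for $n\ll0$, and this label is dominant. In the typical case there are no jumps. In the atypical case there is a jump, so $\lambda+\rho$ is atypical, and we splice the sequences of (2). ∎

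### 4.5 Elliptic superalgebra $U_{q,p}(\widehat{sl}(N|1))$

Let $Z$ be a space on which the zero modes $P_j,e^{\pm2Q_j}$ of [K1, §3.3] act, with the $P_j$ diagonal. By [K1, Theorem 3.2 and Proposition 4.2], $U_{q,p}(\widehat{sl}(N|1))$ acts on $\mathcal F(\lambda)\otimes Z$.

**Corollary 4.5.** *$\mathcal C^\bullet(\lambda)\otimes Z$ is a complex of $U_{q,p}(\widehat{sl}(N|1))$-modules. Its only cohomology is $K(\lambda)\otimes Z$, in degree $0$. The sequences of Theorem 4.1(2),(3), tensored with $Z$, are exact sequences of $U_{q,p}(\widehat{sl}(N|1))$-modules.*

*Proof.* The elliptic currents are built from the Drinfeld generators and the zero modes alone, and each coefficient is a finite sum on a given vector. So they commute with $g\otimes1$ for every graded $U_q(\widehat{sl}(N|1))$-map $g$. ∎

## 5 Modules without a Felder Complex

In this section we show that the last step in Theorem 4.1(3) is needed.

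By a *Felder complex for $V(\lambda)$* we mean any complex of direct sums of modules $\mathcal F(\mu)$, $\mu\in\lambda+Q$, whose only cohomology is $V(\lambda)$ in degree $0$. We require its total weight spaces to be finite-dimensional, and its weights to lie in finitely many sets $\nu-Q_+$. The complexes $\mathcal C^\bullet(\lambda)$ satisfy these finiteness conditions.

**Theorem 5.1.** *Let $\lambda$ have noncritical level, with $(\lambda,\alpha_{N-1})=0$ and $(\lambda,\alpha_N)=-1$. Then $V(\lambda)$ has no Felder complex. Integrable modules of this kind exist for every $N\ge2$ and every integer level $k\ge1$.*

*Proof.* Put $\alpha=\alpha_{N-1}$, $\beta=\alpha_N$ and $\theta=\alpha+2\beta$. Suppose a Felder complex exists. We consider only the weights $\ge\lambda-\theta$, to which finitely many summands contribute.

By Theorem 3.2, a nonzero component $\mathcal F(\mu)\to\mathcal F(\mu)$ of the differential is invertible. Cancel such pairs by Gaussian elimination until none remains. The vacuum of a summand with maximal $\mu$ then survives in cohomology. Hence all remaining summands in our range have $\mu\le\lambda$.

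Pass to the dual complex $B$, whose homology is $V(\lambda)^\vee\cong V(\lambda)$. Every nonzero element of $\Gamma_-$ involves $\alpha_0$. By Theorem 3.2, each $\mathcal F(\mu)^\vee$ is therefore generated by its top vector in our range, and agrees there with a Verma module. After the cancellations, the differential maps $B$ into $\sum_if_{\alpha_i}B$.

So, in our range, $B$ is the minimal free $U^-$-resolution of $V(\lambda)$. In particular $B_0=\Delta_{C^0}(\lambda+\rho)$. Its maximal submodule $I$ is generated in this range by singular vectors, namely the images of the top vectors of $B_1$.

We show that this is false. Let $v$ be the highest vector of $B_0$. The weight space of $\lambda-\alpha-\beta$ has the basis $f_\alpha f_\beta v$, $f_\beta f_\alpha v$. The vector $f_\alpha v$ is singular, while $e_\beta e_\alpha f_\alpha f_\beta v=-v$. Thus
$$I_{\lambda-\alpha-\beta}=\mathbf Cf_\beta f_\alpha v,\qquad I_{\lambda-2\beta}=0.$$
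Since $f_\beta^2=0$, the space $\sum_if_{\alpha_i}I$ vanishes in weight $\lambda-\theta$.

That weight space of $B_0$ is one-dimensional, spanned by $v'=f_\beta f_\alpha f_\beta v$. We compute
$$e_\alpha v'=0,\qquad e_\beta v'=f_\beta f_\alpha v\ne0.$$
So $v'$ lies in $I$, is needed as a generator, and is not singular. This is a contradiction.

Finally, take $(\lambda,\alpha_i)=0$ for $1\le i<N$, $(\lambda,\alpha_N)=-1$, and level $k\ge1$. Then $(\lambda+\rho,\alpha_i)=1$ for $1\le i<N$, and $(\lambda+\rho,\alpha_0+\alpha_N)=k$. So $\lambda+\rho$ is dominant, and $V(\lambda)$ is integrable by Proposition 4.4. ∎

## References

[AJS] H. H. Andersen, J. C. Jantzen, W. Soergel, Astérisque 220 (1994).

[Ara] T. Arakawa, Two-sided BGG resolutions of admissible representations, arXiv:1207.4276.

[Ark] S. Arkhipov, A new construction of the semi-infinite BGG resolution, q-alg/9605043; Semiinfinite cohomology of quantum groups II, q-alg/9610020.

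[BF] D. Bernard, G. Felder, Fock representations and BRST cohomology in $SL(2)$ current algebra, Commun. Math. Phys. 127 (1990).

[CKL] S.-J. Cheng, J.-H. Kwon, N. Lam, A BGG-type resolution for tensor modules over general linear superalgebra, arXiv:0801.0914, Example 5.1.

[FF] B. Feigin, E. Frenkel, Affine Kac–Moody algebras and semi-infinite flag manifolds, Commun. Math. Phys. 128 (1990).

[FMS] D. Friedan, E. Martinec, S. Shenker, Conformal invariance, supersymmetry and string theory, Nucl. Phys. B271 (1986).

[FY] J.-B. Fan, M. Yu, Modules over affine Lie superalgebras, hep-th/9304122.

[GS] M. Gorelik, V. Serganova, Integrable modules over affine Lie superalgebras $sl(1|n)^{(1)}$, Commun. Math. Phys. 364 (2018).

[H] I. Heckenberger, Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type, arXiv:0710.4521.

[K1] T. Kojima, The $q$-Wakimoto realization of the superalgebras $U_q(\widehat{sl}(N|1))$ and $U_{q,p}(\widehat{sl}(N|1))$, arXiv:1201.4222.

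[K2] T. Kojima, Screenings and vertex operators of quantum superalgebra $U_q(\widehat{sl}(N|1))$, arXiv:1201.4223.

[K3] T. Kojima, A bosonization of $U_q(\widehat{sl}(M|N))$, arXiv:1701.03645.

[KK] V. Kac, D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979).

[Kon] H. Konno, Free field representation of quantum affine algebra $U_q\widehat{sl}_2$ and form factors in higher spin XXZ model, hep-th/9407122.

[Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.

[KW] V. Kac, M. Wakimoto, Integrable highest weight modules over affine superalgebras and Appell's function, math-ph/0006007.

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Y] H. Yamane, On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras, Publ. RIMS 35 (1999).
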